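\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\co{\colon\thinspace}

\begin{document}

\title[Half-twists and Nielsen-Thurston orderings]{Half-twists and the non-isolation of\\ Nielsen-Thurston orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Navas and Wiest that the
Nielsen-Thurston orderings of $B_n$, $n\geqslant 3$, are non-isolated
points of the space of left-orderings. The geometric step shows that
every nontrivial convex subgroup contains a half-twist. The algebraic
step uses this half-twist and the exponent sum to perturb the ordering.
All Nielsen-Thurston orderings are treated at once, with no
classification of geodesics or of convex subgroups, and no theory of
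Conradian orderings.
\end{abstract}
\maketitle


\section{Introduction}

A left-invariant total order on a group (an {\em ordering}, for short)
is determined by its {\em positive cone}, the set of elements larger
than $1$. The orderings of a given group form a compact space
\cite{sikora}, in which a basic open set consists of the orderings whose
cone contains a given finite set. An ordering is therefore
{\em isolated} when some finite subset of its cone lies in no other
positive cone.

For $n\geqslant 3$, the braid group $B_n$ has orderings of both kinds.
That of Dubrovina and Dubrovin \cite{DD} is isolated, while Navas
\cite{navas} proved that Dehornoy's is not. The latter belongs to the
family of {\em Nielsen-Thurston orderings}, which come from the action of
braids on the geodesics of a hyperbolic punctured disk and were
classified by Short and Wiest \cite{SW}. The purpose of this note is to
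give a simple proof of the main result of Navas and Wiest \cite{NW}.

\medskip

\noindent{\bf Theorem.} {\em For $n\geqslant 3$, every Nielsen-Thurston
ordering of $B_n$ is a non-isolated point of the space of orderings of
$B_n$.}

\medskip

A positive cone that contains semigroup generators of another one must
equal it. So we also recover the following consequence, noted in
\cite{NW}.

\medskip

\noindent{\bf Corollary.} {\em For $n\geqslant 3$, the positive cone of a
Nielsen-Thurston ordering of $B_n$ is not a finitely generated
semigroup.}

\medskip

The proof in \cite{NW} lists all convex subgroups, separately for
geodesics of finite and infinite type, and deduces the Conradian soul.
It then has three cases, which rely respectively on an approximation
theorem from \cite{navas}, on the orderings of $\Z^k$, and on the
classification of finite type orderings of $B_3$ together with a
computation for the Dehornoy ordering.

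A second proof can be assembled from \cite{SW} and the work of Clay
\cite{clay}. By the former, a Nielsen-Thurston ordering is either dense or
has a half-twist as its least positive element. By
\cite[Section~4]{clay}, a dense ordering is not isolated if all rank one
Abelian subgroups are cyclic, and a discrete one is not isolated if all
conjugates of its least positive element are positive. This route needs
the classification in \cite{SW}, and also the theory of isolated
Conradian orderings, including Tararin's theorem.

Our proof uses neither. Its only inputs are the basic properties of the
Nielsen-Thurston action and the Alexander method, recalled in
Section~\ref{S:review}. In Section~\ref{S:convex} we show that every
nontrivial convex subgroup contains a half-twist. This statement also
follows from the list in \cite{NW}, but it has a direct proof: we replace
the given geodesic by a compact one, and find among its self-crossings a
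finite set which the subgroup permutes. In Section~\ref{S:isolated} we
show that an isolated ordering would have a bi-ordered convex subgroup on
which it could be perturbed by a small multiple of the exponent sum.

Several ideas are borrowed. Cutting the disk along a geodesic until a
single twice-punctured region remains comes from \cite{SW}. The first
step in the proof of Theorem~\ref{T:criterion} is Clay's argument
\cite[Sections~3 and~4]{clay}, including the idea of setting aside
elements all of whose conjugates are positive; see also Linnell
\cite{linnell} for the use of the conjugation action. The second step is
H\"older's classical construction, and the third is modelled on Sikora's
perturbation of orderings of $\Z^k$ \cite{sikora}. What we have not found
elsewhere is the finite invariant set of crossings, and the use of the
exponent sum to make a single perturbation work in all cases.


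\section{A short review of Nielsen-Thurston orderings}\label{S:review}

We follow \cite[Section~2]{SW}. Fix $n\geqslant 3$. Give the
$n$-punctured disk $D_n$ a hyperbolic metric with geodesic boundary and
cusps at the punctures. Choose a basepoint on $\partial D_n$, and let
$\Gamma$ be the fundamental group at this point. The universal cover is a
convex subset of the hyperbolic plane. Adding its limit points at
infinity gives a closed disk, whose boundary circle we call $S$. Fix a
lift $o\in S$ of the basepoint, so that $\Gamma$ acts on $S$ by deck
transformations. Every limit point is an accumulation point of
$\Gamma o$, so the lifts of $\partial D_n$ have dense union in $S$. The
only fixed points in $S$ of a nontrivial $h\in\Gamma$ are the limits of
$h^k o$ as $k\to\pm\infty$.

We view $B_n$ as the mapping class group of $D_n$ relative to the
boundary. The lifts fixing $o$ define an action of $B_n$ on $S$ by
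orientation-preserving homeomorphisms. If $\beta_*$ denotes the
automorphism of $\Gamma$ induced by the braid $\beta$, then
\begin{equation}\label{E:equiv}
\beta(hz)=\beta_*(h)\,\beta(z)\qquad (h\in\Gamma,\ z\in S).
\end{equation}
Remove from $S$ the closure of the lift of $\partial D_n$ through $o$.
What remains is a $B_n$-invariant open interval $L$, which parametrizes
the geodesic rays leaving the basepoint. A {\em Nielsen-Thurston
ordering} is given by a point $x\in L$ with trivial stabilizer, through
the rule
$$
\beta\prec\beta' \iff \beta x<\beta' x .
$$
In particular $B_n$, being orderable, is torsion-free.

By a {\em half-twist} we mean a conjugate of the standard generator
$\sigma_1$. Each closed disk $K$ in the interior of $D_n$ enclosing
exactly two punctures supports a half-twist $\tau_K$. We need two
standard facts about these.

\begin{enumerate}
\item[(S)] {\em With the usual orientation of $L$, every half-twist is
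positive in every Nielsen-Thurston ordering.} This is the subword
property \cite[Section~2]{SW}.

\item[(A)] {\em If $\beta_*$ fixes the class of every based loop disjoint
from $K$, then $\beta$ is a power of $\tau_K$.} This is an instance of the
Alexander method \cite[Section~2.3]{FM}. Indeed, join the basepoint to the
other $n-2$ punctures by arcs that avoid $K$ and meet only at the
basepoint. Since $\beta_*$ fixes the loops around these arcs, $\beta$ can
be isotoped to fix the arcs. Cutting along them leaves a twice-punctured
disk, whose mapping class group is generated by $\tau_K$.
\end{enumerate}

Finally, consider any ordering of a group, with positive cone $P$. A
subset is {\em convex} if it contains every element lying between two of
its elements. The left cosets of a convex subgroup $H$ are convex, so of
two distinct cosets one lies entirely below the other. It follows that
$P\setminus H$ is a semigroup, stable under multiplication by $H$ on
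either side. Hence $(P\setminus H)\cup P'$ is a positive cone for every
positive cone $P'$ of $H$. This is known as {\em convex extension}.


\section{Convex subgroups contain half-twists}\label{S:convex}

\begin{thm}\label{T:twist}
Every nontrivial convex subgroup $H$ of a Nielsen-Thurston ordering of
$B_n$ contains a half-twist.
\end{thm}

{\bf Proof.} Let $x$ be the point defining the ordering, and let
$J\subset L$ be the smallest interval containing the orbit $Hx$. It is
$H$-invariant and has nonempty interior. Moreover,
\begin{equation}\label{E:fix}
\text{\em every braid with a fixed point in $J$ belongs to $H$.}
\end{equation}
Indeed, suppose that $\beta z=z$ and $gx\leqslant z\leqslant g'x$ with
$g,g'\in H$. Then $\beta g\preceq g'$ and $\beta g'\succeq g$. So $\beta H$
lies neither entirely above nor entirely below $H$, and $\beta H=H$.

\smallskip

{\em A finite invariant set.} For $z\in L$, let $C(z)$ be the set of
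$h\in\Gamma$ for which $o,\,z,\,ho,\,hz$ are four distinct points and the
pairs $\{o,z\}$ and $\{ho,hz\}$ are linked in $S$. By \eqref{E:equiv} we
have $C(\beta z)=\beta_*(C(z))$. Therefore the set
$$
C=\bigcap_{z\in J}C(z)
$$
is $H$-invariant. Choose a point $y\in J$ on a lift of $\partial D_n$. The
geodesic $\tilde\gamma$ from $o$ to $y$ is compact, so it meets only
finitely many of its translates $h\tilde\gamma$. Thus $C(y)$ is finite,
and so is $C$.

\smallskip

{\em The half-twist.} The projection $\gamma\co[0,T]\to D_n$ of
$\tilde\gamma$ is a geodesic arc with both ends on $\partial D_n$. It has
finitely many self-intersections, all transverse. Let
$0=t_0<t_1<\dots<t_m=T$, where $t_1,\dots,t_{m-1}$ are the moments in
$]0,T[$ at which $\gamma$ returns to a point it has already visited. Each
$$
G_i=\partial D_n\cup\gamma([0,t_i])
$$
is a connected graph, so its faces are (possibly punctured) disks. Passing
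from $G_i$ to $G_{i+1}$ divides exactly one face in two.

Let $j$ be the largest index such that some face of $G_j$ contains at
least two punctures. In this face choose a disk $K$ enclosing exactly two
punctures, and put $\tau=\tau_K$. We show that $\tau\in H$. By
\eqref{E:fix}, we may assume that $\tau$ has no fixed point in $J$.

Then $j<m$, since otherwise $K$ would miss $\gamma$ and $\tau$ would fix
$y$. As every face of $G_{j+1}$ has at most one puncture, the face of
$G_j$ containing $K$ has exactly two, and the others have at most one.
Consequently, every based loop disjoint from $K$ can be homotoped into
$G_j$. The fundamental group of $G_j$ is generated by the boundary loop
and the loops
\begin{equation}\label{E:loops}
h=\gamma|_{[0,t]}\cdot\big(\gamma|_{[0,s]}\big)^{-1},
\qquad 0<s<t\leqslant t_j,\quad \gamma(s)=\gamma(t).
\end{equation}

\smallskip

{\em Each of these loops $h$ belongs to $C$.} The geodesics $\tilde\gamma$
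and $h\tilde\gamma$ cross at the interior point
$\tilde\gamma(t)=h\tilde\gamma(s)$, so $h\neq 1$ and $h\in C(y)$. The loop
misses $K$, so $\tau_*(h)=h$. By \eqref{E:equiv}, $\tau$ fixes all the
points $h^ko$ with $k\in\Z$, and by continuity it fixes the fixed points
of $h$. None of these points can therefore lie in $J$. In other words, for
every $z\in J$ we have
$$
z\neq o,\qquad z\neq ho,\qquad hz\neq o,\qquad hz\neq z .
$$
So the four points $o,\,z,\,ho,\,hz$ remain distinct as $z$ moves through
the interval $J$, and their cyclic order does not change. Since
$h\in C(y)$, we get $h\in C$.

\smallskip

To conclude, take $g\neq 1$ in $H$. It permutes the finite set $C$, so
some power $g^k$ with $k\geqslant 1$ fixes all the classes
\eqref{E:loops}. Like every braid, $g^k$ also fixes the boundary loop.
Hence it fixes the class of every based loop disjoint from $K$, and (A)
gives $g^k=\tau^\ell$ for some $\ell\in\Z$. Here $\ell\neq 0$, because
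$B_n$ is torsion-free. One of $\tau^{\pm1}$ lies between $1$ and
$\tau^\ell\in H$, so $\tau\in H$ by convexity.
\hfill$\Box$


\section{Nielsen-Thurston orderings are not isolated}\label{S:isolated}

By (S) and Theorem~\ref{T:twist}, the theorem of the Introduction is a
special case of the next statement, which involves no geometry.

\begin{thm}\label{T:criterion}
Let $\prec$ be an ordering of $B_n$, $n\geqslant 3$, in which every
half-twist is positive and every nontrivial convex subgroup contains a
half-twist. Then $\prec$ is not isolated.
\end{thm}

{\bf Proof.} Let $P$ be the positive cone of $\prec$, and suppose that it
is the only positive cone containing a certain finite set $F\subset P$.
Let $e\co B_n\to\Z$ be the exponent sum, the homomorphism sending every
half-twist to $1$. Let $Q$ be the set of nonempty products of half-twists.
Then $Q$ is contained in $P$, it is invariant under conjugation, and $e>0$
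on $Q$. After adding to $F$ whichever of $(\sigma_1\sigma_2^{-1})^{\pm1}$
is positive, we may assume that $F\not\subset Q$. Let $f$ be the smallest
element of $F\setminus Q$.

\smallskip

{\em A bi-ordered convex subgroup.} Suppose that $1\preceq g\preceq f$.
Then $g^{-1}ug\in P$ for every $u\in F$. This is clear if $u\in Q$;
otherwise it follows from $ug\succeq u\succeq f\succeq g$ and $u\neq 1$.
Thus the positive cone $gPg^{-1}$ contains $F$, and so $gPg^{-1}=P$.

Let $H$ be the set of braids lying between two powers of $f$. Each of them
has the form $f^ig$ with $i\in\Z$ and $1\preceq g\prec f$, and hence
normalizes $P$. This means that right multiplication by elements of $H$
preserves $\prec$. We may therefore multiply and invert inequalities
between elements of $H$, which shows that $H$ is a subgroup and that
$\prec$ is bi-invariant on it. As $H$ is convex and contains $f$, it
contains a half-twist $\tau$.

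\smallskip

{\em H\"older's homomorphism.} For $u\in H$, let $[u]$ be the integer such
that $f^{[u]}\preceq u\prec f^{[u]+1}$. Bi-invariance gives
$[u]+[v]\leqslant[uv]\leqslant[u]+[v]+1$, so the limit
$$
\varphi(u)=\lim_{k\to\infty}\frac{[u^k]}{k}
$$
exists. The map $\varphi\co H\to\R$ is non-decreasing, and $\varphi(f)=1$.
It is a homomorphism: if, say, $uv\preceq vu$, then exchanging adjacent
letters repeatedly gives $u^kv^k\preceq(uv)^k\preceq v^ku^k$, so that
$[(uv)^k]$ differs from $[u^k]+[v^k]$ by at most $1$.

\smallskip

{\em The perturbation.} For $\varepsilon>0$, consider the homomorphism
$$
\psi=\varphi+\varepsilon e\co H\to\R .
$$
An element of $F\cap H$ either lies in $Q$, and then has
$\varphi\geqslant 0$ and $e>0$, or else is $\succeq f$, and then has
$\varphi\geqslant 1$. Hence $\psi>0$ on $F\cap H$ for all sufficiently
small $\varepsilon$.

We now choose such an $\varepsilon$ for which $\psi$ is not injective. Put
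$w=f\tau^{-e(f)}$, so that $e(w)=0$. We have $w\neq1$, for otherwise $f$
would be a positive power of $\tau$ and would lie in $Q$. The number
$\psi(w)=\varphi(w)$ does not depend on $\varepsilon$, whereas
$\psi(\tau)=\varphi(\tau)+\varepsilon$. So there are arbitrarily small
$\varepsilon>0$ for which these two numbers are linearly dependent over
$\Q$, that is, $\psi(w^a\tau^b)=0$ for some integers $a,b$ not both zero.
The braid $w^a\tau^b$ is nontrivial: its exponent sum is $b$, and if $b=0$
it is a nonzero power of $w$.

Order $H$ first by the value of $\psi$, and break ties either by $\prec$
or by its reverse. By convex extension we obtain two positive cones of
$B_n$,
$$
P_\pm=(P\setminus H)\ \cup\ \{u\in H:\psi(u)>0\}\ \cup\
(P\cap\ker\psi)^{\pm1}.
$$
Both contain $F$, and they are different because $\ker\psi$ is nontrivial.
This contradicts the choice of $F$.
\hfill$\Box$

\begin{rmk}\rm The positivity of half-twists cannot be dropped from
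Theorem~\ref{T:criterion}. The nontrivial convex subgroups of the isolated
Dubrovina-Dubrovin ordering of $B_3$ are $\langle\sigma_2\rangle$ and $B_3$
(see \cite[Section~2]{ito}), and both contain a half-twist. In that
ordering, however, $\sigma_1$ is positive and $\sigma_2$ is negative.
\end{rmk}

\begin{rmk}\rm The proof shows that every neighborhood of a
Nielsen-Thurston ordering contains a different ordering which is either a
conjugate of it, or is obtained from it by a change on a bi-ordered convex
subgroup. It does not decide which alternative occurs. For results on
approximation by conjugates, and for the full list of convex subgroups, we
refer to \cite{NW}.
\end{rmk}


\begin{small}
\begin{thebibliography}{9}

\bibitem{clay} A.~Clay, Isolated points in the space of left orderings of a
group, {\em Groups Geom. Dyn.} {\bf 4} (2010), 517--532. Section numbers
refer to arXiv:0812.2499.

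\bibitem{DD} T.~V.~Dubrovina and N.~I.~Dubrovin, On braid groups,
{\em Sb. Math.} {\bf 192} (2001), 693--703.

\bibitem{FM} B.~Farb and D.~Margalit, {\em A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem{ito} T.~Ito, Dehornoy-like left orderings and isolated left
orderings, {\em J. Algebra} {\bf 374} (2013), 42--58; arXiv:1102.4669.

\bibitem{linnell} P.~A.~Linnell, The space of left orders of a group is
either finite or uncountable, {\em Bull. London Math. Soc.} {\bf 43}
(2011), 200--202.

\bibitem{navas} A.~Navas, On the dynamics of (left) orderable groups,
{\em Ann. Inst. Fourier} {\bf 60} (2010), 1685--1740.

\bibitem{NW} A.~Navas and B.~Wiest, Nielsen-Thurston orderings and the
space of braid orderings, arXiv:0906.2605; published in
{\em Bull. London Math. Soc.} {\bf 43} (2011), 901--911.

\bibitem{SW} H.~Short and B.~Wiest, Orderings of mapping class groups after
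Thurston, {\em Enseign. Math.} {\bf 46} (2000), 279--312;
arXiv:math/9907104.

\bibitem{sikora} A.~S.~Sikora, Topology on the spaces of orderings of
groups, {\em Bull. London Math. Soc.} {\bf 36} (2004), 519--526.

\end{thebibliography}
\end{small}

\end{document}
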